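\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\tr}{\mathit{tr}}
\newcommand{\var}{\mathit{var}}
\newcommand{\val}{\mathit{val}}
\newcommand{\hs}{\mathcal{H}}
\newcommand{\sm}[1]{\llbracket #1\rrbracket}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\cf}[1]{\langle #1\rangle}
\newcommand{\ms}[1]{\{\!|#1|\!\}}
\newcommand{\done}{{\downarrow}}
\newcommand{\Term}{\mathrm{Term}}
\newcommand{\Abort}{\mathrm{Abort}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]

\title{A Short Completeness Proof for\\ Disjoint Parallel Quantum Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
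\maketitle

\begin{abstract}
We give a short proof of the theorem of Ying, Zhou and Li that their proof systems for disjoint parallel quantum programs are sound and (relatively) complete. It covers partial and total correctness, arbitrary entangled predicates and infinite-dimensional state spaces. The \textit{technical contributions} are: (1) a proof of determinism and sequentialisation from one conserved quantity, with no confluence argument; (2) a derivation of all valid triples of a parallel composition from one fixed triple, with no decomposition of the postcondition; and (3) a common treatment of the two kinds of correctness. As by-products, three of the original rules are shown to be redundant, and we obtain a complete system for partial correctness that needs no termination assertions.
\end{abstract}

\noindent\textbf{Keywords}: quantum programming, parallel programs, Hoare logic, completeness, entanglement.

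\section{Introduction}

Quantum Hoare logic uses observables as assertions, following the weakest precondition semantics of D'Hondt and Panangaden \cite{DP06}. Weakest liberal preconditions were studied by Feng et al.\ \cite{FDJY07}. Ying \cite{Ying11} gave sound and (relatively) complete proof systems for quantum \textbf{while}-programs, and added auxiliary rules to them in \cite{Ying19}.

\medskip
\textbf{Parallel Quantum Programs}: Ying, Zhou and Li \cite{YZL} extended this logic to parallel composition. Their central result \cite[Theorems 4.2 and 4.3]{YZL} is that two proof systems, qTP for total and qPP for partial correctness, are complete when the components share no variables. A journal version with Feng appeared as \cite{YZLF}. Their technique for entangled predicates was taken up in quantum separation logic \cite{ZBHYY}, and a related rule occurs in \cite{FY21}. More recently, Ying \cite{Ying26} gave sound rules for parallel circuits with shared qubits.

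\medskip
\textbf{Aims of the Paper}: We reprove the completeness theorems for the same proof systems and in the same generality. We assume elementary operator theory and the \emph{sequential} theory recalled in Theorem \ref{thm-seq}. No lemma of \cite{YZL} is used. The proof in \cite{YZL} is the only earlier one that we know. All comparisons refer to that arXiv version, since we have not had access to the text of \cite{YZLF}.

\medskip
\textbf{Major Challenges in the Proof}:
\begin{itemize}
\item \textit{Nondeterminism}: The scheduler may act differently on different measurement branches, and computations may be infinite. In \cite[Appendices C and D]{YZL}, this is handled by a diamond property, a confluence lemma for infinite computations, and a reordering of transitions.
\item \textit{Entanglement}: The parallel composition rules yield only product postconditions. In \cite[Appendices G and H]{YZL}, a postcondition is diagonalised, each eigenvector is truncated, and a triple is derived for each truncation by calculating both of its sides. These triples are reassembled by a limit, a linear combination and a second limit. This takes three stages for total correctness and four more for partial correctness.
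\end{itemize}

\textbf{Technical Contributions of the Paper}:
\begin{itemize}
\item For \textit{nondeterminism}, consider the output obtained by finishing all pending work sequentially. No transition changes it, and this gives determinism and sequentialisation at once (Lemma \ref{lem-det}).
\item For \textit{entanglement}, we fix one product predicate on the program variables and some auxiliary variables. Up to a scalar, every predicate with a finite matrix results from it by putting the auxiliary variables in a suitable \emph{mixed} state (Lemma \ref{lem-slice}). So the postcondition is never taken apart, and one limit suffices. The precondition needs no matrix calculation, because each rule we apply takes weakest preconditions to weakest preconditions. One argument then serves for both kinds of correctness (Theorem \ref{thm-main}).
\item The same argument, applied to complemented predicates, removes the termination assertions on which qPP depends (Corollary \ref{cor-noterm}).
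\end{itemize}

\textbf{Origins of the Ideas}: It was the idea of \cite{YZL} to entangle each component with a fresh copy, reset the copies and rescale, and to reach infinite dimensions by truncation. We keep these ideas. The identity behind Lemma \ref{lem-slice} is the Choi--Jamio{\l}kowski correspondence \cite{Choi75,Jam72}. It is closely related to the equality of the minimal and maximal tensor products of matrix algebras; see \cite{KPTT}. Deriving all triples from one ``most general'' triple is a classical method of Gorelick \cite{Gor75}. For classical sequentialisation, see \cite[Chapter 7]{Apt09}.

\medskip
\textbf{Organisation of the Paper}: Section \ref{sec-while} recalls the sequential theory. Section \ref{sec-sem} treats the semantics of parallel composition. Section \ref{sec-rules} states the proof rules and proves completeness, and Section \ref{sec-con} concludes. The rule-by-rule check of soundness is in Appendix \ref{app-sound}.

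\section{Quantum \textbf{While}-Programs and Their Hoare Logic}\label{sec-while}

\subsection{Syntax and Semantics}

Each quantum variable $q$ has a separable Hilbert space $\hs_q$, of finite or infinite dimension. As in \cite{YZL}, fresh variables of every type are available. For a finite set $V$ of variables, let $\hs_V=\bigotimes_{q\in V}\hs_q$. We write $\sqsubseteq$ for the L\"owner order. A \emph{state} is a positive operator of trace at most $1$, a \emph{density operator} is a state of trace $1$, and a \emph{predicate} is an operator $A$ with $0\sqsubseteq A\sqsubseteq I$. A \emph{super-operator} $\mathcal{E}$ is a completely positive, trace-non-increasing map on trace-class operators. Its dual is defined by $\tr(\mathcal{E}^\ast(A)\rho)=\tr(A\,\mathcal{E}(\rho))$. Operators and super-operators are extended to further variables by tensoring with the identity.

\begin{defn}[Syntax \cite{Ying11,Ying16}] Quantum \textbf{while}-programs are given by
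\begin{align*}
P::=\ &\mathbf{skip}\mid q:=\ket{0}\mid \overline{q}:=U[\overline{q}]\mid P_1;P_2\\
&\mid\mathbf{if}\ (\square m\cdot M[\overline{q}]=m\rightarrow P_m)\ \mathbf{fi}\mid\mathbf{while}\ M[\overline{q}]=1\ \mathbf{do}\ P\ \mathbf{od}.
\end{align*}
Here $U$ is unitary, and $M=\{M_m\}$ satisfies $\sum_mM_m^\dag M_m=I$, with $m\in\{0,1\}$ in a loop. The finite set of variables of $P$ is denoted by $\var(P)$.
\end{defn}

A \emph{configuration} $\cf{P,\rho}$ consists of a program, or the termination symbol $\done$, and a state. A transition leads from a configuration to a multi-set of configurations, one for each measurement outcome. The rules are in Figure \ref{fig-trans}.

\begin{figure}[ht]
\begin{align*}
&({\rm Sk})&&\cf{\mathbf{skip},\rho}\to\ms{\cf{\done,\rho}}\\
&({\rm In})&&\cf{q:=\ket0,\rho}\to\ms{\cf{\done,\textstyle\sum_j\ket0_q\bra j\rho\ket j_q\bra0}}\\
&({\rm UT})&&\cf{\overline q:=U[\overline q],\rho}\to\ms{\cf{\done,U\rho U^\dag}}\\
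&({\rm IF})&&\cf{\mathbf{if}\ (\square m\cdot M[\overline{q}]=m\rightarrow P_m)\ \mathbf{fi},\rho}\to\ms{\cf{P_m,M_m\rho M_m^\dag}}_m\\
&({\rm L})&&\cf{L,\rho}\to\ms{\cf{\done,M_0\rho M_0^\dag},\ \cf{P;L,M_1\rho M_1^\dag}}\\
&({\rm SC})&&\frac{\cf{P,\rho}\to\ms{\cf{P'_m,\rho_m}}_m}{\cf{P;Q,\rho}\to\ms{\cf{P'_m;Q,\rho_m}}_m}
\end{align*}
\caption{Transition Rules. Here $L\equiv\mathbf{while}\ M[\overline{q}]=1\ \mathbf{do}\ P\ \mathbf{od}$, and $\done;Q$ means $Q$.}\label{fig-trans}
\end{figure}

The transitions from $\cf{P,\rho}$ unfold into a tree. The \emph{semantic function} $\sm P$ sends $\rho$ to the sum of the states at the terminated nodes of this tree. In particular, $\sm\done$ is the identity. Splitting the tree at its root gives
\begin{equation}\label{eq-step}
\sm P(\rho)=\sum_m\sm{P'_m}(\rho_m)\qquad\text{whenever }\cf{P,\rho}\to\ms{\cf{P'_m,\rho_m}}_m.
\end{equation}

\subsection{Correctness}

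In a triple $\{A\}P\{B\}$, the predicates act on $\hs_V$ for some finite $V\supseteq\var(P)$. Throughout the paper, $\kappa=0$ for total correctness and $\kappa=1$ for partial correctness.

\begin{defn}[Correctness \cite{Ying11}]\label{def-correct} The triple $\{A\}P\{B\}$ is \emph{valid} if, for all states $\rho$,
$$\tr(A\rho)\le\tr\big(B\sm P(\rho)\big)+\kappa\big[\tr(\rho)-\tr(\sm P(\rho))\big].$$
We denote validity by $\models_{\mathit{tot}}$ when $\kappa=0$ and by $\models_{\mathit{par}}$ when $\kappa=1$.
\end{defn}

The right-hand side equals $\tr(W_P(B)\rho)$, where
\begin{equation}\label{eq-W}
W_P(B)=\sm P^\ast(B)+\kappa N_P,\qquad N_P=I-\sm P^\ast(I).
\end{equation}
Both operators are predicates, and $W_P(B)$ is the weakest (liberal) precondition: the triple is valid if and only if $A\sqsubseteq W_P(B)$.

We write $B_k\to B$ for weak convergence, that is, $\bra\psi B_k\ket\varphi\to\bra\psi B\ket\varphi$ for all vectors $\ket\psi,\ket\varphi$.

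\begin{lem}\label{lem-cont} For predicates, $B_k\to B$ implies $W_P(B_k)\to W_P(B)$.
\end{lem}
\begin{proof} For a unit vector $\ket\psi$, write the state $\sm P(\ket\psi\bra\psi)$ as $\sum_ls_l\ket{\varphi_l}\bra{\varphi_l}$ with unit vectors $\ket{\varphi_l}$ and summable $s_l\ge0$. Then $\bra\psi(W_P(B_k)-W_P(B))\ket\psi=\sum_ls_l\bra{\varphi_l}(B_k-B)\ket{\varphi_l}$ tends to $0$ by dominated convergence. Polarisation gives the claim.
\end{proof}

\subsection{Proof Systems}

Let qTD and qPD be the proof systems of \cite{Ying11} for total and partial correctness of \textbf{while}-programs. We use the following three of their common rules explicitly:
\begin{gather*}
({\rm R.Or})\ \ \frac{A\sqsubseteq A'\quad\{A'\}P\{B'\}\quad B'\sqsubseteq B}{\{A\}P\{B\}}\qquad
({\rm R.SC})\ \ \frac{\{A\}P\{B\}\quad\{B\}Q\{C\}}{\{A\}P;Q\{C\}}\\[4pt]
({\rm R.IF})\ \ \frac{\{A_m\}P_m\{B\}\ \text{for all }m}{\{\sum_mM_m^\dag A_mM_m\}\ \mathbf{if}\ (\square m\cdot M[\overline{q}]=m\rightarrow P_m)\ \mathbf{fi}\ \{B\}}
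\end{gather*}
The axioms for basic statements and the loop rules enter only through the next theorem. Its predicates may involve variables outside the program.

\begin{thm}[Ying \cite{Ying11,Ying16}]\label{thm-seq} For quantum \textbf{while}-programs:
\begin{enumerate}
\item $\sm P$ is a super-operator acting on $\var(P)$ only, and $\sm{P;Q}=\sm Q\circ\sm P$.
\item The axioms and rules of qTD (resp.\ qPD) are sound for total (resp.\ partial) correctness, and every triple valid in that sense is derivable.
\end{enumerate}
\end{thm}

\section{Semantics of Disjoint Parallel Quantum Programs}\label{sec-sem}

\subsection{Syntax and Operational Semantics}

\begin{defn}[Syntax, after \cite{YZL}] A \emph{disjoint parallel composition} is $P_1\|\cdots\|P_n$, where the $P_i$ are quantum \textbf{while}-programs with pairwise disjoint sets of variables. \emph{Disjoint parallel programs} are built from such compositions and from \textbf{while}-programs by sequential composition and case statements.
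\end{defn}

We identify $\done\|\cdots\|\done$ with $\done$ and add the interleaving rule to Figure \ref{fig-trans}:
$$({\rm PC})\quad\frac{\cf{P_i,\rho}\to\ms{\cf{P'_{m},\rho_m}}_m}{\cf{P_1\|\cdots\|P_i\|\cdots\|P_n,\rho}\to\ms{\cf{P_1\|\cdots\|P'_{m}\|\cdots\|P_n,\rho_m}}_m}.$$

An \emph{ensemble} is a multi-set $\mathcal A$ of configurations of total trace at most $1$. Let $\val(\mathcal A)$ be the sum of the states of its terminated configurations. A step $\mathcal A\to\mathcal A'$ replaces each unfinished configuration by the targets of one of its transitions. A \emph{computation} of $P$ from $\rho$ is a maximal sequence $\ms{\cf{P,\rho}}=\mathcal A_0\to\mathcal A_1\to\cdots$. Its \emph{value} is the last term, or the limit, of the increasing sequence $\val(\mathcal A_k)$.

\subsection{Denotational Semantics}

\begin{defn}[Denotational Semantics \cite{YZL}] Let $\mathcal V(P,\rho)$ be the set of values of the computations of $P$ from $\rho$. Then $\sm P(\rho)$ is the set of $\sqsubseteq$-maximal elements of $\mathcal V(P,\rho)$.
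\end{defn}

Let $\widehat P$ be the \textbf{while}-program obtained from $P$ by deleting finished components and replacing each $\|$ by a semicolon. We put $\widehat\done=\done$.

\begin{lem}[Determinism and Sequentialisation]\label{lem-det} The set $\mathcal V(P,\rho)$ has a greatest element, namely $\sm{\widehat P}(\rho)$.
\end{lem}
\begin{proof} Every transition $\cf{P,\rho}\to\ms{\cf{P'_m,\rho_m}}_m$ satisfies
$$\sm{\widehat P}(\rho)=\sum_m\sm{\widehat{P'_m}}(\rho_m),$$
by induction on its derivation. For a rule without a premise, this is (\ref{eq-step}) for $\widehat P$. For (SC), apply $\sm{\widehat Q}$ to the identity for the premise. For (PC), apply the maps $\sm{P_j}$, $j\ne i$, to the identity for the premise, and note that super-operators on disjoint variables commute.

Hence $\sum_{\cf{Q,\sigma}\in\mathcal A_k}\sm{\widehat Q}(\sigma)$ is constant along any computation. It starts at $\sm{\widehat P}(\rho)$, and its terms are positive and include those of $\val(\mathcal A_k)$. So every value is $\sqsubseteq\sm{\widehat P}(\rho)$.

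Now let (PC) always choose the leftmost unfinished component. The map $Q\mapsto\widehat Q$ then turns $\mathcal A_0,\mathcal A_1,\ldots$ into the level-by-level unfolding of the tree of $\cf{\widehat P,\rho}$. Since $\widehat Q=\done$ exactly when $Q=\done$, this computation has value $\sm{\widehat P}(\rho)$.
\end{proof}

The same proof applies if a step is also allowed to move only some of the unfinished configurations.

From now on we identify $\sm P$ with the super-operator $\sm{\widehat P}$. Definition \ref{def-correct}, equation (\ref{eq-W}) and Lemma \ref{lem-cont} thereby apply to disjoint parallel programs. For $P\equiv P_1\|\cdots\|P_n$ we have $\sm P=\bigotimes_i\sm{P_i}$. Thus, for predicates $B_i$ on pairwise disjoint sets $V_i\supseteq\var(P_i)$,
\begin{equation}\label{eq-tensor}
\sm P^\ast\Big(\bigotimes_iB_i\Big)=\bigotimes_i\sm{P_i}^\ast(B_i),\qquad N_P=I-\bigotimes_i(I-N_{P_i}).
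\end{equation}

\section{Proof Rules and Their Completeness}\label{sec-rules}

\subsection{Proof Systems qTP and qPP}

Figure \ref{fig-rules} lists the rules of \cite{YZL} under their original names. They involve two kinds of assertion:
\begin{itemize}
\item $P:\Abort(C)$ is the partial correctness triple $\{C\}P\{0\}$. It is true if and only if $C\sqsubseteq N_P$.
\item $P:\Term(D)$ is the total correctness triple $\{I-D\}P\{I\}$. It is true if and only if $N_P\sqsubseteq D$.
\end{itemize}

\begin{figure}[ht]
\begin{gather*}
({\rm R.PC.P})\ \ \frac{\{A_i\}P_i\{B_i\}\quad(1\le i\le n)}{\{\bigotimes_iA_i\}\,P_1\|\cdots\|P_n\,\{\bigotimes_iB_i\}}\\[5pt]
({\rm R.PC.SP})\ \ \frac{P_i:\Abort(C_i)\qquad P_i:\Term(D_i)\qquad\{D_i+A_i\}P_i\{B_i\}\quad(1\le i\le n)}{\{I-\bigotimes_i(I-C_i)+\bigotimes_iA_i\}\,P_1\|\cdots\|P_n\,\{\bigotimes_iB_i\}}\\[5pt]
({\rm R.A.P})\ \ \frac{P_i:\Abort(C_i)\quad(1\le i\le n)}{P_1\|\cdots\|P_n:\Abort(I-\bigotimes_i(I-C_i))}\\[5pt]
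({\rm R.T.P})\ \ \frac{P_i:\Term(D_i)\quad(1\le i\le n)}{P_1\|\cdots\|P_n:\Term(I-\bigotimes_i(I-D_i))}\\[5pt]
({\rm R.SO})\ \ \frac{\{A\}P\{B\}}{\{\mathcal F^\ast(A)\}P\{\mathcal F^\ast(B)\}}\qquad
({\rm R.TI})\ \ \frac{\{A\otimes I_R\}P\{B\otimes I_R\}}{\{A\}P\{B\}}\\[5pt]
({\rm R.Lim})\ \ \frac{A_k\to A\qquad\{A_k\}P\{B_k\}\ (k\ge1)\qquad B_k\to B}{\{A\}P\{B\}}\\[5pt]
({\rm R.Lin})\ \ \frac{\{A\}P\{B\}}{\{\lambda A\}P\{\lambda B\}}\qquad
({\rm R.CC})\ \ \frac{\{A_j\}P\{B_j\}\quad(1\le j\le m)}{\{\sum_jc_jA_j\}P\{\sum_jc_jB_j\}}\ \ (s\le1)\\[5pt]
({\rm R.CC1})\ \ \frac{\{A_j\}P\{B_j\}\ (1\le j\le m)\qquad P:\Abort(C)}{\{\sum_jc_jA_j+(1-s)C\}P\{\sum_jc_jB_j\}}\ \ (s\le1)\\[5pt]
({\rm R.CC2})\ \ \frac{\{A_j\}P\{B_j\}\ (1\le j\le m)\qquad P:\Term(D)}{\{\sum_jc_jA_j-(s-1)D\}P\{\sum_jc_jB_j\}}\ \ (s\ge1)
\end{gather*}
\caption{Rules of \cite{YZL}. The letters $A,B,C,D$, and all preconditions and postconditions, denote predicates. In the first four rules, those with index $i$ act on $V_i\supseteq\var(P_i)$, and the $V_i$ are pairwise disjoint. The set $R$ is disjoint from $\var(P)$, and $\mathcal F$ is a super-operator on $R$. Finally, $\lambda,c_j\ge0$ and $s=\sum_jc_j$.}\label{fig-rules}
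\end{figure}

The two proof systems are
\begin{align*}
{\rm qTP}&={\rm qTD}\cup\{\text{R.PC.P, R.CC, R.Lin, R.SO, R.TI, R.Lim}\},\\
{\rm qPP}&={\rm qPD}\cup\{\text{R.PC.SP, R.A.P, R.T.P, R.CC1, R.CC2, R.SO, R.TI, R.Lim}\}.
\end{align*}
As in \cite{YZL}, completeness is relative to the true facts about operators in the side conditions. For qPP it is also relative to the true $\Term$ assertions about \textbf{while}-programs, which can be proved in qTD.

\begin{lem}[Soundness]\label{lem-sound} qTP is sound for total correctness, and qPP is sound for partial correctness.
\end{lem}
\begin{proof} See Appendix \ref{app-sound}.\end{proof}

\subsection{Auxiliary Variables}\label{sec-aux}

Let $X$ be a predicate on $\hs_V\otimes\hs_R$ and $\sigma$ a density operator on $\hs_R$. The \emph{slice} of $X$ at $\sigma$ is the predicate $X^\sigma$ on $\hs_V$ determined by
\begin{equation}\label{eq-slice}
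\tr(X^\sigma\rho)=\tr\big(X(\rho\otimes\sigma)\big)\qquad\text{for all trace-class }\rho.
\end{equation}
A slice of a product predicate can be entangled, because $\sigma$ can be.

\begin{exam} Take qubits $p,q$ and auxiliary qubits $p',q'$, and let $\Phi$ be the projector onto $(\ket{00}+\ket{11})/\sqrt2$. Then $(\Phi_{pp'}\otimes\Phi_{qq'})^\sigma=\sigma^T/4$, where $T$ denotes transposition. So every nonzero predicate $B$ on $p,q$ is a multiple of the slice at $\sigma=B^T/\tr(B)$, whatever its rank.
\end{exam}

We make two changes for the general case. Decaying weights let one predicate serve in infinite dimensions, and a spare basis vector keeps the multiplier at least $1$.

Let $V$ be the disjoint union of $V_1,\ldots,V_n$. Choose an orthonormal basis $\{\ket j:j\in J_i\}$ of $\hs_{V_i}$, where $J_i$ is $\{1,\ldots,d_i\}$ or $\{1,2,\ldots\}$. Choose disjoint sets $R_i$ of fresh variables such that $\hs_{R_i}$ contains orthonormal vectors $\ket j$, $j\in J_i\cup\{0\}$. A copy of $V_i$ and one qubit are enough. Put $R=\bigcup_iR_i$ and
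$$\ket{\Psi_i}=\sum_{j\in J_i}2^{-j}\ket j_{V_i}\ket j_{R_i},\qquad E_i=\ket{\Psi_i}\bra{\Psi_i},\qquad E=\bigotimes_iE_i.$$
Each $\ket{\Psi_i}$ has norm less than $1$, so $E_i$ and $E$ are predicates. With $J=J_1\times\cdots\times J_n$, we have
$$E=\ket\Psi\bra\Psi,\qquad\ket\Psi=\sum_{x\in J}w_x\ket x_V\ket x_R,\qquad w_x=2^{-(x_1+\cdots+x_n)}.$$
Call a predicate $B$ on $\hs_V$ \emph{finitary} if only finitely many of its entries $\bra xB\ket y$, $x,y\in J$, are nonzero.

\begin{lem}\label{lem-slice} For every finitary predicate $B$ there are a density operator $\sigma$ on $\hs_R$ and a number $\lambda\ge1$ such that $E^\sigma=B/\lambda$.
\end{lem}
\begin{proof} On $\hs_R$, put
$$\tau=\sum_{x,y\in J}\frac{\bra xB\ket y}{w_xw_y}\,\ket y\bra x,\qquad\lambda=1+\tr(\tau),\qquad\sigma=\frac{\tau+\ket{0\cdots0}\bra{0\cdots0}}{\lambda}.$$
The operator $\tau$ is the transpose of a finite positive matrix, multiplied on both sides by the same real diagonal matrix. So $\tau$ is positive, $\lambda\ge1$, and $\sigma$ is a density operator. For $x,y\in J$, equation (\ref{eq-slice}) with $\rho=\ket y\bra x$ gives
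\[
\bra xE^\sigma\ket y=\bra\Psi\big(\ket y\bra x\otimes\sigma\big)\ket\Psi=w_xw_y\bra y\sigma\ket x=\bra xB\ket y/\lambda.\qedhere
\]
\end{proof}

\subsection{Completeness Theorem}

\begin{thm}[Ying, Zhou and Li {\cite[Theorems 4.2 and 4.3]{YZL}}]\label{thm-main} For every disjoint parallel program $P$ and all predicates $A,B$,
$$\models_{\mathit{tot}}\{A\}P\{B\}\ \Leftrightarrow\ \vdash_{\rm qTP}\{A\}P\{B\},\qquad
\models_{\mathit{par}}\{A\}P\{B\}\ \Leftrightarrow\ \vdash_{\rm qPP}\{A\}P\{B\}.$$
\end{thm}

\begin{proof} Soundness is Lemma \ref{lem-sound}. For completeness, work in qTP if $\kappa=0$ and in qPP if $\kappa=1$. Call a predicate $X$ \emph{settled} if $\{W_P(X)\}P\{X\}$ is derivable. By (R.Or), it suffices to show that every predicate is settled.

First let $P\equiv P_1\|\cdots\|P_n$, and consider postconditions on $V\supseteq\var(P)$. Partition $V$ into sets $V_i\supseteq\var(P_i)$, and take $R$, $E_i$ and $E$ from Subsection \ref{sec-aux}.

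\smallskip
\textbf{Step 1}. \emph{$E$ is settled.} Theorem \ref{thm-seq} gives derivations of
$$\{\kappa N_{P_i}+\sm{P_i}^\ast(E_i)\}\,P_i\,\{E_i\}\qquad(1\le i\le n).$$
If $\kappa=0$, apply (R.PC.P). If $\kappa=1$, apply (R.PC.SP) with $A_i=\sm{P_i}^\ast(E_i)$ and $C_i=D_i=N_{P_i}$. Its $\Term$ premises are true, and its $\Abort$ premises are derivable by Theorem \ref{thm-seq}. In both cases the conclusion is $\{W_P(E)\}P\{E\}$, by (\ref{eq-tensor}).

\smallskip
\textbf{Step 2}. \emph{If a predicate $X$ on $V\cup R$ is settled, so is every slice $X^\sigma$.} Let $\mathcal F(\omega)=\tr_R(\omega)\otimes\sigma$ be the super-operator that resets $R$ to $\sigma$. By (\ref{eq-slice}), $\mathcal F^\ast(Y)=Y^\sigma\otimes I_R$ for every predicate $Y$. Hence (R.SO) and (R.TI) give $\{W_P(X)^\sigma\}P\{X^\sigma\}$. Moreover $W_P(X)^\sigma=W_P(X^\sigma)$. Indeed, $\sm P(\rho\otimes\sigma)=\sm P(\rho)\otimes\sigma$, so in any state $\rho$ both predicates have expectation
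$$\tr\big(X(\sm P(\rho)\otimes\sigma)\big)+\kappa\big[\tr(\rho)-\tr(\sm P(\rho))\big].$$

\textbf{Step 3}. \emph{Every finitary predicate $B$ is settled.} By Steps 1 and 2 and Lemma \ref{lem-slice}, $B/\lambda$ is settled for some $\lambda\ge1$. By (\ref{eq-W}),
$$W_P(B)=\lambda W_P(B/\lambda)-\kappa(\lambda-1)N_P.$$
If $\kappa=0$, apply (R.Lin). If $\kappa=1$, apply (R.CC2) with $m=1$, $c_1=\lambda$ and $D=N_P$. Its premise $P:\Term(N_P)$ follows from the assertions $P_i:\Term(N_{P_i})$ by (R.T.P) and (\ref{eq-tensor}).

\smallskip
\textbf{Step 4}. \emph{Every predicate $B$ on $V$ is settled.} Let $\Pi_k$ project onto the span of those $\ket x$ with $x_1,\ldots,x_n\le k$. Then $B_k=\Pi_kB\Pi_k$ is a finitary predicate, hence settled. Since $\Pi_k\ket\psi\to\ket\psi$ in norm for every $\ket\psi$, we have $B_k\to B$. Lemma \ref{lem-cont} gives $W_P(B_k)\to W_P(B)$, and (R.Lim) applies.

\smallskip
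The other programs follow by structural induction. Theorem \ref{thm-seq} covers \textbf{while}-programs. Rules (R.SC) and (R.IF) cover the remaining two constructs, because (\ref{eq-W}) and $\sum_mM_m^\dag M_m=I$ give
\[
W_{P;Q}(B)=W_P(W_Q(B)),\qquad W_{\mathbf{if}\cdots\mathbf{fi}}(B)=\sum_mM_m^\dag W_{P_m}(B)M_m.\qedhere
\]
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item The rules (R.CC), (R.CC1) and (R.A.P) were not used, so they can be deleted. Rule (R.CC2) was used only with $m=1$, and (R.SO) only with trace-preserving maps.
\item The triple of Step 1 does not depend on $A$ or $B$. In finite dimensions every predicate is finitary. Every valid triple for $P_1\|\cdots\|P_n$ on $V$ then follows from that triple by (R.SO), (R.TI), one rescaling and (R.Or).
\item The last stages of the proofs in \cite[Appendices G and H]{YZL} expand $B$ in eigenvectors. In infinite dimensions this needs an additional argument, since a predicate such as multiplication by $t$ on $L^2[0,1]$ has none. Step 4 covers such predicates directly.
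\end{enumerate}
\end{rem}

\subsection{Partial Correctness without Termination Assertions}

The proof of Theorem \ref{thm-main} is complete, and we now record a by-product. It is noted in \cite{YZL} that qPP relies on a fragment of the logic of total correctness. This can be avoided with the following rules:
\begin{gather*}
({\rm R.PC.C})\ \ \frac{\{I-A_i\}P_i\{I-B_i\}\quad(1\le i\le n)}{\{I-\bigotimes_iA_i\}\,P_1\|\cdots\|P_n\,\{I-\bigotimes_iB_i\}}\\[5pt]
({\rm R.S2E})\ \ \frac{\{(1-\epsilon)I+\epsilon A\}P\{(1-\epsilon)I+\epsilon B\}}{\{A\}P\{B\}}\quad(0<\epsilon\le1).
\end{gather*}
The first is (R.PC.P) with all predicates complemented. The second is from \cite{YZL}, where it is not part of qPP.

\begin{cor}\label{cor-noterm} The system ${\rm qPD}\cup\{\text{\rm R.PC.C, R.S2E, R.SO, R.TI, R.Lim}\}$ is sound and (relatively) complete for partial correctness of disjoint parallel programs. It uses no $\Term$ assertions.
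\end{cor}
\begin{proof} For $\kappa=1$ we have $W_P(I-B)=I-\sm P^\ast(B)$. Thus $\{I-A\}P\{I-B\}$ is valid if and only if $\sm P^\ast(B)\sqsubseteq A$. Rule (R.PC.C) tensors such inequalities, and (R.S2E) divides one by $\epsilon$, so both are sound. The other rules are covered by Appendix \ref{app-sound}.

For completeness, let $P\equiv P_1\|\cdots\|P_n$. By Theorem \ref{thm-seq}, (R.PC.C) and (\ref{eq-tensor}), the predicate $I-E$ is settled. Let $B$ be finitary. Step 2 and Lemma \ref{lem-slice} settle $I-B/\lambda$ for some $\lambda\ge1$, and (R.S2E) with $\epsilon=1/\lambda$ then settles $I-B$. For general $B$, apply (R.Lim) to the predicates $I-\Pi_kB\Pi_k$. The structural induction is unchanged.
\end{proof}

\section{Conclusion}\label{sec-con}

Beyond the sequential theory, completeness for disjoint parallel quantum programs rests on two facts. Transitions conserve the sequential output, and every finitary predicate is a multiple of a slice of one product predicate. We mention two directions for further work.

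\medskip
\textbf{\textit{1. Shared Variables}}: Lemma \ref{lem-det} uses the commutation of different components. Our argument therefore says nothing about shared variables, for which \cite{YZL} proves a soundness result and leaves completeness open.

\medskip
\textbf{\textit{2. Mechanisation}}: In finite dimensions, Steps 1--3 need only the sequential theorem and finite matrix identities. This should make them convenient to add to a formalised quantum Hoare logic.

\appendix

\section{Proof of Lemma \ref{lem-sound}}\label{app-sound}

We use the criterion $A\sqsubseteq W_P(B)$ for validity, and the fact that a tensor product of positive operators is monotone in each factor.

\medskip
$\bullet$ \emph{Rules of qTD and qPD.} The map $P\mapsto\widehat P$ preserves semantic functions and turns each instance of a rule into an instance for \textbf{while}-programs. So Theorem \ref{thm-seq} applies.

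\medskip
$\bullet$ (R.PC.P), with $\kappa=0$. Tensor the inequalities $A_i\sqsubseteq\sm{P_i}^\ast(B_i)$ and use (\ref{eq-tensor}).

\medskip
$\bullet$ (R.A.P) and (R.T.P). The map $(X_1,\ldots,X_n)\mapsto I-\bigotimes_i(I-X_i)$ is monotone on predicates. By (\ref{eq-tensor}), it sends $(N_{P_1},\ldots,N_{P_n})$ to $N_P$.

\medskip
$\bullet$ (R.PC.SP), with $\kappa=1$. From $D_i+A_i\sqsubseteq N_{P_i}+\sm{P_i}^\ast(B_i)$ and $N_{P_i}\sqsubseteq D_i$ we get $A_i\sqsubseteq\sm{P_i}^\ast(B_i)$. The two preceding items give $\bigotimes_iA_i\sqsubseteq\sm P^\ast(\bigotimes_iB_i)$ and $I-\bigotimes_i(I-C_i)\sqsubseteq N_P$. Add these inequalities.

\medskip
$\bullet$ (R.Lin), (R.CC), (R.CC1) and (R.CC2). The premises $A_j\sqsubseteq W_P(B_j)$ and (\ref{eq-W}) give
$$\sum_jc_jA_j+\kappa(1-s)N_P\sqsubseteq W_P\Big(\sum_jc_jB_j\Big).$$
For $\kappa=0$, this proves (R.Lin) and (R.CC). For $\kappa=1$, note that $(1-s)C\sqsubseteq(1-s)N_P$ in (R.CC1), and that $(1-s)D\sqsubseteq(1-s)N_P$ in (R.CC2).

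\medskip
$\bullet$ (R.SO). The maps $\mathcal F^\ast$ and $\sm P^\ast$ act on disjoint variables, so they commute. Also $N_P$ has the form $N\otimes I_R$ with $N$ positive, so $\mathcal F^\ast(N_P)=N\otimes\mathcal F^\ast(I_R)\sqsubseteq N_P$. Hence $\mathcal F^\ast(A)\sqsubseteq\mathcal F^\ast(W_P(B))\sqsubseteq W_P(\mathcal F^\ast(B))$.

\medskip
$\bullet$ (R.TI). We have $W_P(B\otimes I_R)=W_P(B)\otimes I_R$.

\medskip
$\bullet$ (R.Lim). Pass to the weak limit in $A_k\sqsubseteq W_P(B_k)$, using Lemma \ref{lem-cont}.\qed

\end{document}
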